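# Phase transitions of swarming network models on fixed networks: the mean-field theory holds for exponentially long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pimentel, Aldana, Huepe and Larralde used a mean-field theory to study how intrinsic and extrinsic noise affect the onset of order in two network models of swarming. On a fixed random network of $N$ nodes, the usual justification of that theory fails after about $\log N$ steps. We prove that the theory remains valid at every step up to time $e^{cN}$, for every connectivity $K\ge2$ and every update rule satisfying a mild noise condition. No monotonicity, contraction or stability is assumed, and the exponential time scale is optimal. We then determine the order of the transitions on the fixed network. The majority voter model is solved for all $K\ge3$ and all noise amplitudes. For the vectorial model with large finite $K$, we prove that intrinsic noise gives a continuous transition with exponent $1/2$, whereas extrinsic noise gives a jump and hysteresis. The hysteresis survives on small-world networks with rewiring probability $p\ge2/3$.

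## I. Introduction

Swarming models order spontaneously at low noise, and the nature of the transition depends on where the noise enters. It may perturb the direction that a particle chooses (intrinsic noise [1]) or the signal that it receives (extrinsic noise [2]). Network models [3–5] isolate this effect by replacing the moving neighbors with $K$ fixed inputs.

Pimentel *et al.* [6] studied two such models and concluded that intrinsic noise gives continuous transitions and extrinsic noise discontinuous ones. They derived the mean-field map of the majority voter model and analyzed it in detail for $K=3$ and $K=\infty$. They solved the vectorial network model (VNM) for $K=\infty$, and treated finite $K$ and small-world networks numerically. Later work developed the mean-field equations further [7–9]. In particular, Chou, Wolfe and Ihle [8] found the finite-$K$ threshold for intrinsic noise, and obtained the exponent $1/2$ by truncating the Fourier hierarchy.

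These calculations assume that the inputs of a node are independent. On a fixed network this is clear only while their trees of ancestors are disjoint, that is, for times of order $\log N$. With $N=20000$ and $K=5$, such a tree outgrows the network in seven steps. Stationary order and hysteresis concern much later times.

The same difficulty affects the annealed approximation of Boolean networks [10], whose exact solution takes $N\to\infty$ at fixed time [11]. The limits $t\to\infty$ and $N\to\infty$ can be exchanged for contracting recursions [12], but contraction excludes coexisting phases. The closest results at exponential times concern the threshold contact process. Chatterjee and Durrett [13] proved its persistence in part of the supercritical regime, and Mountford and Valesin [14] in all of it. Their proofs use a duality that the present models lack. The VNM is not even monotone.

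Here we prove that the mean-field theory holds for exponentially long times for a general noisy rule. Section II states this result. Sections III and IV apply it to the two models, Sec. V treats small-world networks, and Sec. VI discusses what remains open. The longer proofs are in the appendices.

## II. The mean-field theory on a fixed network

Each node $v=1,\dots,N$ has $K\ge2$ inputs $v_1,\dots,v_K$, drawn independently and uniformly, once and for all. Forbidding repeated inputs or self-inputs changes nothing below, since it conditions on an event of probability bounded away from zero.

The states lie in a standard Borel space $S$. At each step the nodes independently draw $x_v(t+1)$ from a law $Q(x_{v_1}(t),\dots,x_{v_K}(t))$. We also write $Q(q_1,\dots,q_K)$ for the output law when the inputs are independent with laws $q_j$. In the total variation norm,
$$\|Q(q_1,\dots,q_K)-Q(q_1',\dots,q_K')\|_1\le\sum_j\|q_j-q_j'\|_1. \tag{1}$$
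The mean-field map is $\mathcal M\mu=Q(\mu,\dots,\mu)$. A *$\delta$-orbit* is a sequence of laws with $\|\nu_{t+1}-\mathcal M\nu_t\|_1\le\delta$.

Let $Q_W$ give the law at the root of a $K$-ary tree of depth $W$ in terms of its $K^W$ independent leaves. Our noise condition is the following.

**(H)** There are $n\ge1$, a probability measure $\rho$ and constants $0<a<1\le A$ such that the laws $Q_n(x)$, $x\in S^{K^n}$, have $\rho$-densities between $a$ and $A$ and form a relatively compact subset of $L^1(\rho)$.

For finite $S$, this holds whenever all transition probabilities are positive.

**Theorem 1.** *Assume (H) and let $\delta>0$. There is $c>0$ such that, with probability tending to one as $N\to\infty$, the network has the following property. Take any law $\mu_0$ and any measurable $h:S^{K+1}\to\mathbb C$ with $|h|\le1$, and start from independent states of law $\mu_0$. With probability at least $1-e^{-cN}$, there is a $\delta$-orbit with $\nu_0=\mu_0$ such that*
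$$\Big|\frac1N\sum_v h\big(x_v(t),x_{v_1}(t),\dots,x_{v_K}(t)\big)-\int h\,d\nu_t^{\otimes(K+1)}\Big|\le\delta\qquad\text{for all }t\le e^{cN}.$$
*The same holds on every network obtained from this one by redirecting at most $cN$ links.*

Thus both mean-field assumptions, independence and equivalence of the nodes, hold at every step. The proof is in Appendix A. It follows the profile of one-node laws conditioned on the configuration a fixed number of steps earlier, and shows that small spatial variations of this profile always contract.

We say that a statement holds *for exponentially long times* if it holds up to time $e^{cN}$ with the probabilities of Theorem 1. The constant $c$ and the transient times $t_0$ below may depend on the rule, the initial law and $\delta$, but not on $N$.

**Corollary.** *Let $\mathcal A$ be a set of laws. Suppose that $\operatorname{dist}(\mathcal M^t\mu,\mathcal A)\to0$ for $\mu=\mu_0$, and uniformly for $\mu$ within some distance $r>0$ of $\mathcal A$. Then for every $\gamma>0$ and all small $\delta$, the orbit $\nu_t$ in Theorem 1 stays within $\gamma$ of $\mathcal A$ for $t\ge t_0$.*

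*Proof.* Choose $L$ such that these distances are at most $\min(\gamma,r)/2$ for $t\ge L$. By (1), for small $\delta$ a $\delta$-orbit stays within $\min(\gamma,r)/2$ of a true orbit for $2L$ steps. Restart this comparison at each multiple of $L$. ∎

Hence every such attractor, whether stationary, periodic or chaotic, persists on the fixed network for exponentially long times.

## III. The majority voter model

Here $S=\{\pm1\}$ and $\psi(t)=N^{-1}\sum_vx_v(t)$. A node computes $\operatorname{Sign}[U+4\eta_1\xi]$, where $U$ is the average of its inputs and $\xi$ is uniform on $[-1,1]$. Ties are broken at random. The node then reverses the result with probability $\eta_2<1/2$. The amplitudes $\eta_1$ and $\eta_2$ measure the extrinsic and intrinsic noise. Condition (H) holds if $\eta_2>0$ or $\eta_1>1/4$.

The mean-field map is
$$\psi\mapsto(1-2\eta_2)M_0(\psi),\qquad M_0(\psi)=\mathbb E f(U).$$
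Here $f(u)$ is $u/(4\eta_1)$ truncated to $[-1,1]$, or the sign of $u$ if $\eta_1=0$. The inputs are independent with mean $\psi$.

**Theorem 2.** *Let $K\ge3$ and $\delta>0$, and start from independent states with positive mean. For exponentially long times, $|\psi(t)-\psi^*|\le\delta$ for $t\ge t_0$, where $\psi^*$ is as follows.*

*(a) If $\eta_1<1/4$ and $\eta_2>0$, put $\eta_2^c=\frac12(1-1/M_0'(0))>0$. Then $\psi^*$ is continuous in $\eta_2$ and is positive exactly for $\eta_2<\eta_2^c$. Near the threshold, $\psi^*\sim C(\eta_2^c-\eta_2)^{1/2}$ with $C>0$.*

*(b) If $\eta_1\ge1/4$ and $(\eta_1,\eta_2)\ne(1/4,0)$, then $\psi^*=0$.*

For $\eta_2=0$ and $\eta_1\le1/4$ the fully ordered state is frozen. With extrinsic noise alone, the order parameter therefore jumps from 1 to 0 at $\eta_1=1/4$.

*Proof.* In case (b) the map is linear with slope less than one.

In case (a), $M_0$ is odd and increasing, and $M_0(1)=1$. Put $\Delta(u)=f(u+2/K)-2f(u)+f(u-2/K)$, and let $U'$ be the sum of $K-2$ inputs divided by $K$. The function $\Delta$ is odd, so
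$$M_0''(\psi)=\frac{K(K-1)}4\sum_{u>0}\Delta(u)\,\big[P(U'=u)-P(U'=-u)\big].$$
Since $f$ is odd and concave on $[0,1]$, we have $\Delta(u)\le0$ for every $u$ in the sum. This includes $u=1/K$, where $\Delta=f(3/K)-3f(1/K)$. Some $\Delta(u)$ is negative, because $f(1)=1$ and $f(1-2/K)>1-2/K$ prevent $f$ from being linear on the possible values of $U$.

Each bracket is positive for $0<\psi<1$ and has positive derivative at $\psi=0$. Hence $M_0$ is strictly concave on $[0,1]$, with $M_0'(0)>1$ and $M_0'''(0)<0$. The largest fixed point $\psi^*$ thus has the stated properties. It attracts compact subsets of $(0,1]$ uniformly, and all of $[-1,1]$ when $\psi^*=0$. The corollary completes the proof. ∎

This model also shows that the time scale in Theorem 1 is optimal. At any step, all nodes become $+1$ with probability at least $\eta_2^N$. For $\delta<\eta_2$ this event is incompatible with the conclusion of the theorem, and it typically occurs before time $\eta_2^{-2N}$.

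## IV. The vectorial network model

The states are now unit vectors $e^{i\theta}$, and $\psi(t)=|N^{-1}\sum_ve^{i\theta_v(t)}|$. The rule is
$$\theta_v(t+1)=\operatorname{Angle}\big[U_v(t)+\eta_1e^{i\xi}\big]+\eta_2\zeta .$$
Here $U_v$ is the average of the inputs, $\xi$ and $\zeta$ are independent and uniform on $[-\pi,\pi]$, and $\eta_1,\eta_2\in[0,1]$. The angle of the zero vector is drawn uniformly. The *ordered start* has all angles equal, and the *disordered start* has independent uniform angles. We put
$$g=\frac{\sin\pi\eta_2}{\pi\eta_2},\qquad\text{with }g=1\text{ at }\eta_2=0.$$

Appendix B verifies (H) when $\eta_2>0$, and when $\eta_1>0$ and $K\ge3$. Theorem 1 therefore validates the finite-$K$ recurrence of Ref. [6] for all the connectivities simulated there. The same appendix proves the next two theorems.

### A. Case 1: extrinsic noise present

The $K=\infty$ map of Ref. [6] is $\psi\mapsto gF(\psi/\eta_1)$, where
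$$F(y)=\mathbb E\,\frac{y+\cos\xi}{|y+e^{i\xi}|}=\begin{cases}\frac y2\,{}_2F_1(\tfrac12,\tfrac12;2;y^2),&y\le1,\\ {}_2F_1(\tfrac12,-\tfrac12;1;y^{-2}),&y\ge1.\end{cases} \tag{2}$$
This function is increasing, with $F'(0)=1/2$ and $F(1)=2/\pi$. By (2), $s_*=\max_yF(y)/y$ lies in $[2/\pi,1)$. The numerical value reported in Ref. [6] is $s_*\approx0.672$.

**Theorem 3.** *Fix $\eta_2<1$ and $\frac12<s_1<s_2<s_*<s_3<1$. There are $\psi_0>0$ and $K_0$ such that, for all $K\ge K_0$, $\eta_1\in(0,1]$ and $\delta>0$, the following hold for exponentially long times.*

*(a) If $\eta_1\le s_2g$, the ordered start gives $\psi(t)>\psi_0$.*

*(b) If $\eta_1\ge s_1g$, the disordered start gives $\psi(t)\le\delta$.*

*(c) If $\eta_1\ge s_1g$, then for any initial law, $\psi(t_1)\le\psi_0$ implies $\psi(t)\le\delta$ for $t\ge t_1+t_0$.*

*(d) If $\eta_1\ge s_3g$, then for any initial law, $\psi(t)\le\delta$ for $t\ge t_0$.*

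Parts (a) and (b) give hysteresis for $s_1g\le\eta_1\le s_2g$. Parts (a) and (c) together cover every $\eta_1$. They show that, from the ordered start, $\psi(t)$ spends only a bounded number of steps in $(\delta,\psi_0]$. Since $\psi_0$ does not depend on $\delta$, the order parameter jumps at fixed finite $K$.

### B. Case 2: intrinsic noise only

Let $w_K$ be the mean distance reached by a planar random walk of $K$ unit steps, and put
$$\lambda=g\,w_K,\qquad w_K=K\int_0^\infty J_1(k)J_0(k)^{K-1}\frac{dk}k .$$
The equation $\lambda=1$ defines the linear threshold $\eta_2^c$ of Ref. [8].

**Theorem 4.** *Let $\eta_1=0<\eta_2$. There are absolute constants $K_0$ and $C$ such that, for $K\ge K_0$ and $\delta>0$, the following hold for exponentially long times.*

*(a) If $\lambda\le2$, then for any initial law, $\psi(t)\le C\sqrt{(\lambda-1)_+/K}+\delta$ for $t\ge t_0$.*

*(b) If $\lambda>1$, the ordered start gives $\psi(t)\ge C^{-1}\sqrt{\min(\lambda-1,1)/K}$.*

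The transition thus occurs exactly at $\eta_2^c$ and is continuous, with $\psi\asymp(\eta_2^c-\eta_2)^{1/2}$. Part (a) is global: no initial law sustains order beyond the threshold.

## V. What happens on small-world networks?

Take a periodic lattice in which every node has $K$ distinct inputs and is an input of $K$ nodes. Rewire each link independently, with probability $p$, to a uniformly chosen node [15].

Such a network can be coupled to a random one so that they differ in about $(1-p)KN$ links. By the last clause of Theorem 1, the conclusions of Theorems 2–4 hold for $p$ close enough to 1, depending on the rule, the initial law and $\delta$. For extrinsic noise we can also reach networks in which a third of the links remain local.

**Theorem 5.** *In the VNM, fix $\eta_2<1$, $g/2<\eta_1\le0.52\,g$ and $p\ge2/3$. There is $C$ such that, for all large $K$ and for exponentially long times, the disordered start gives $\psi(t)\le C/\sqrt K$ and the ordered start gives $\psi(t)\ge\frac53\eta_1-C/\sqrt K$.*

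*Proof.* Let $\|\cdot\|_N$ be the root mean square over nodes. Let $P$ be the matrix that averages over inputs, and $\bar P$ its expectation. Then $\bar P$ preserves the mean of a vector and contracts its centered part by a factor $1-p\le1/3$.

For $y\in\{\pm1\}^N$, the coordinates of $(P-\bar P)y$ are independent. By Hoeffding's lemma each coordinate $X$ satisfies $\mathbb Ee^{KX^2/4}\le\sqrt2$. Hence $\|(P-\bar P)y\|_N^2>8/K$ has probability at most $2^{N/2}e^{-2N}$. A union bound and convexity show that, with probability tending to one, $\|(P-\bar P)x\|_N\le4/\sqrt K$ for all complex $x$ with $|x_v|\le1$.

Put $M(u)=gF(|u|/\eta_1)\,u/|u|$. Given the past, the variables $e_v=e^{i\theta_v(t+1)}-M(U_v(t))$ are independent and centered, so $\mathbb E\|\bar Pe\|_N^2\le1/K$. Changing one of them changes $\|\bar Pe\|_N^2$ by at most $8/N$. McDiarmid's inequality [16] then gives, for exponentially long times,
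$$\|U(t+1)-\bar PM(U(t))\|_N\le\epsilon:=6/\sqrt K .$$
Let $m$ be the mean of $U(t)$ and $d=\|U(t)-m\|_N$, and let primes denote the next step. We have $\big||m|-\psi\big|\le\epsilon$. Put $q=g/(2\eta_1)<1$.

For the disordered start, we use $|M(u)|\le2q|u|$ and $|M(u)-qu|\le C|u|^2$. These give
$$d'\le\tfrac23(|m|+d)+\epsilon,\qquad |m'|\le q|m|+C(|m|^2+d^2)+\epsilon .$$
With $R=2/(1-q)$ and $K$ large, the box $|m|\le R\epsilon$, $d\le(2R+3)\epsilon$ is invariant. It contains the initial state, by the same concentration bound.

For the ordered start, we use the elementary inequality
$$\Big|\frac u{|u|}-\frac{u'}{|u'|}\Big|\le\frac{2|u-u'|}{|u'|} \tag{3}$$
and the identity $\mathbb E|m+\eta_1e^{i\xi}|^{-2}=(|m|^2-\eta_1^2)^{-1}$ for $|m|>\eta_1$. If $|m|\ge\frac53\eta_1$, they give $|M(u)-M(m)|\le3q|u-m|$ for all $u$. Therefore
$$d'\le qd+\epsilon,\qquad |m'|\ge gF(5/3)-3d-\epsilon .$$
In the second series in (2), all terms after the first are negative. Hence $F(5/3)\ge1-\frac9{25}(1-\frac2\pi)>0.869>\frac53\times0.52$. For large $K$ the region $|m|\ge\frac53\eta_1$, $d\le\epsilon/(1-q)$ is therefore invariant, and it contains the initial state. ∎

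## VI. Summary and discussion

On a fixed sparse random network, the mean-field theory of any rule satisfying (H) holds at every step for a time exponential in $N$. This turns the distinction between intrinsic and extrinsic noise proposed in Ref. [6] into a theorem about the network dynamics. It holds for every $K\ge3$ in the majority voter model, and for all sufficiently large finite $K$ in the VNM.

We have not computed $c$ or $K_0$. For small $K$ in the VNM, Theorem 1 reduces the problem to the mean-field map, but we have not determined the order of that map's transition. Weakly rewired small-world networks remain open, and our results make no claim about the self-propelled model itself.

## Appendix A: Validity of the mean-field theory

### 1. Notation

Let $\|\cdot\|$ be the $L^2(\rho)$ norm of densities, and $D(\cdot\|\cdot)$ the relative entropy. Let $\Omega$ be the closed convex hull of the laws $Q_n(x)$. It is compact in $L^1(\rho)$, its elements have densities in $[a,A]$, and it contains all values of $Q_W$ for $W\ge n$. For such $W$,
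$$\|Q_W(q)-Q_W(q')\|\le A\sum_w\|q_w-q'_w\|_1 . \tag{A1}$$

For a word $w$ in the letters $1,\dots,K$, let $v_w$ be the node reached from $v$ by following the corresponding inputs.

A *profile* $q=(q_v)$ assigns a law to each node. On $\Omega^N$ we write $\bar q$ for its average, $\|q\|_N^2=N^{-1}\sum_v\|q_v\|^2$, and $\operatorname{disp}q=\|q-\bar q\|_N$. Define $(Bq)_v=Q(q_{v_1},\dots,q_{v_K})$, so that $(B^Tq)_v=Q_T((q_{v_w})_{|w|=T})$.

Fix $T$. Let $d_u$ be the out-degree of $u$, and let $D_u$ count the pairs $(v,w)$ with $v_w=u$ and $|w|\le2T+1$. Call $v$ *tree-like* if the nodes $v_w$, $|w|\le2T+1$, are distinct. With probability tending to one,
$$\#\{v\text{ not tree-like}\}\le\sqrt N,\qquad\sum_ud_u^2\le(K+1)^2N,\qquad\sum_uD_u^2\le C_TN. \tag{A2}$$
The first quantity has bounded mean. The other two are sums of counts of finitely many connected subgraphs, each with mean and variance $O(N)$. Also $\mathbb Ed_u^2\to K^2+K$.

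### 2. Loss of memory on a tree

Put $\kappa_W=A^2(1-a)^{\lfloor W/n\rfloor-1}$, which tends to zero.

**Lemma 1.** *Let $W\ge n$, and let $Z_w$ be independent random laws with means $q_w$. Then $\mathbb E\|Q_W(Z)-Q_W(q)\|^2\le\kappa_W$. If moreover $Z_w\in\Omega$ and $\mathbb E\|Z_w-q_w\|^2\le s^2$ for all $w$, the bound improves to $\kappa_Ws^2/a$.*

*Proof.* Let $r(X,Y)=\sup_f\operatorname{Var}\mathbb E[f(Y)|X]/\operatorname{Var}f(Y)$ be the squared maximal correlation. It is submultiplicative along Markov chains. For independent pairs $(X_i,Y_i)$, Witsenhausen's theorem [17] states that $r((X_i),(Y_i))=\max_ir(X_i,Y_i)$.

Draw the leaves $X_w$ from $Z_w$ and run the dynamics on the tree. By (H), $Q_n=a\rho+(1-a)R$ for some kernel $R$. If $Y$ is drawn from $Q_n(X)$, then
$$\operatorname{Var}\mathbb E[f(Y)|X]=(1-a)^2\operatorname{Var}Rf(X)\le(1-a)\operatorname{Var}f(Y).$$
By Witsenhausen's theorem, $r\le1-a$ also between whole layers at distance $n$.

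The density of $Q_W(Z)$ at a given point is the conditional expectation, given $Z$, of a $[0,A]$-valued function of the layer at depth $n$. Its variance is therefore at most $\kappa_W\max_wr(Z_w,X_w)$. Integrating over the point gives the first claim. For the second, the Cauchy–Schwarz inequality gives $r(Z_w,X_w)\le\mathbb E\int(Z_w-q_w)^2q_w^{-1}\,d\rho\le s^2/a$. ∎

### 3. An entropy bound for the network

Let $\Sigma$ be a finite alphabet and $\varepsilon>0$. For $\sigma\in\Sigma^N$, let $P_t$ be the empirical law over $v$ of the pattern $(\sigma_{v_w})_{|w|=t}$. A pattern of depth $t+1$ consists of $K$ patterns of depth $t$. Call $\sigma$ *bad* if $D(P_{t+1}\|P_t^{\otimes K})>\varepsilon$ for some $t<T$.

The following first-moment argument is in the spirit of the entropy inequalities of Backhausz and Szegedy [18].

**Lemma 2.** *With probability tending to one, $\tau^{\otimes N}(\mathrm{bad})\le e^{-2N\varepsilon/3}$ simultaneously for all laws $\tau$ on $\Sigma$.*

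*Proof.* First fix $\tau$ and average over both the network and $\sigma\sim\tau^{\otimes N}$. The labels $Y_v=(\sigma_{v_w})_{|w|<T}$ satisfy $Y_v=\mathsf F(\sigma_v,Y_{v_1},\dots,Y_{v_K})$ for a fixed function $\mathsf F$. Let $\pi$ be the empirical law of $Y_v$, and $\nu$ that of $(Y_{v_1},\dots,Y_{v_K})$. By data processing, a bad $\sigma$ has $D(\nu\|\pi^{\otimes K})>\varepsilon$.

Fix possible values of $\pi$ and $\nu$. For a deterministic labeling $y$ with empirical law $\pi$, the tuples $\Xi_v=(\sigma_v,y_{v_1},\dots,y_{v_K})$ are independent with law $\tau\otimes\pi^{\otimes K}$. This law is the same for all such $y$. The event $Y=y$ requires $\mathsf F(\Xi_v)=y_v$ for all $v$, and these conditions on $\Xi$ are disjoint for different $y$.

Summing over $y$, the probability of $(\pi,\nu)$ is at most the probability that $N$ independent samples from $\pi^{\otimes K}$ have empirical law $\nu$. This is at most $e^{-ND(\nu\|\pi^{\otimes K})}$. There are polynomially many pairs $(\pi,\nu)$, so $\mathbb E\,\tau^{\otimes N}(\mathrm{bad})\le N^{O(1)}e^{-N\varepsilon}$.

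Finally, $\tau^{\otimes N}(\sigma)$ is largest when $\tau$ is the empirical law of $\sigma$. Hence $\sup_\tau\tau^{\otimes N}(\mathrm{bad})$ is bounded by a sum over the polynomially many empirical laws. Markov's inequality completes the proof. ∎

### 4. Trees with a small entropy defect

The next lemma is the central step. An entropy defect $\varepsilon$ at every level produces a variance that is $o(\varepsilon)$, not merely $O(\varepsilon)$.

**Lemma 3.** *Let $\vartheta>0$. For every sufficiently small $\varepsilon$ there is $T_0$, depending only on $Q$, $\vartheta$ and $\varepsilon$, with the following property. Let $T\ge T_0$, let $(\pi_\sigma)_{\sigma\in\Sigma}$ be any finite family of laws on $S$, and let $P_t$ be laws on $\Sigma^{K^t}$ with $D(P_{t+1}\|P_t^{\otimes K})\le\varepsilon$ for $t<T$. Put*
$$Z_t=Q_t((\pi_{\sigma_w})_w)\ \text{ with }(\sigma_w)\sim P_t,\qquad\mu_t=\mathbb EZ_t,\qquad s_t^2=\mathbb E\|Z_t-\mu_t\|^2 .$$
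*Then $s_T\le\vartheta\sqrt\varepsilon$.*

*Proof.* Split a pattern of depth $t+W$ into $K^W$ blocks of depth $t$, so that $Z_{t+W}=Q_W((Z^{(i)})_i)$. We compare $P=P_{t+W}$ with $P'=P_t^{\otimes K^W}$, under which the $Z^{(i)}$ are independent copies of $Z_t$. These two laws are joined by the laws $P_{t+W-j}^{\otimes K^j}$, whose consecutive relative entropies are at most $K^W\varepsilon$. For fixed $W$ this has two consequences.

(i) For bounded $f\ge0$, we have $\|f\|_{L^2(P)}\le\|f\|_{L^2(P')}+C_W\sqrt\varepsilon\,\sup f$. Indeed, the squared Hellinger distance is at most the relative entropy.

(ii) If $P'(E)=o(\varepsilon)$, then $P(E)=o(\varepsilon)$. To see this, apply at each link the variational inequality $R(E)\log(1+L)\le D(R\|R')+LR'(E)$, and let $\varepsilon\to0$ and then $L\to\infty$.

All $o(\varepsilon)$ estimates below are uniform in $t$, the alphabet and the laws.

*Step 1: the variance is $O(\varepsilon)$.* Fix $W_0\ge n$ with $\kappa_{W_0}\le a/4$. For $t\ge n$ put $f=\|Z_{t+W_0}-\mathcal M^{W_0}\mu_t\|\le A$. Then $s_{t+W_0}\le\|f\|_{L^2(P)}$, while Lemma 1 gives $\|f\|_{L^2(P')}\le s_t/2$. By (i),
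$$s_{t+W_0}\le s_t/2+AC_{W_0}\sqrt\varepsilon .$$
Since $s_t\le A$, we get $s_t\le C\sqrt\varepsilon$ for $t\ge t_1(\varepsilon)$, with $C$ depending only on $Q$.

*Step 2: deviations of fixed size have probability $o(\varepsilon)$.* Fix $\gamma>0$, and choose $W\ge n$ with $\kappa_WA/a\le\gamma^2$. Let $t\ge t_1$. Call a block deviant if $\|Z^{(i)}-\mu_t\|>\gamma/(AK^W)$. By Step 1 and independence, two or more blocks are deviant with $P'$-probability $O(\varepsilon^2)$.

Suppose that at most one is deviant. By (A1), replacing all the other blocks by $\mu_t$ changes the output by at most $\gamma$. If one block $Z\in\Omega$ remains, then $\mu_t\ge(a/A)Z$. So $\mu_t$ is the mean of a random law that equals $Z$ with probability $a/A$. Apply Lemma 1 with this random law at one leaf and $\mu_t$ at the others. It shows that replacing $Z$ by $\mu_t$ changes the output by at most $(\kappa_WA/a)^{1/2}\le\gamma$.

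By (ii), $P(\|Z_{t+W}-\mathcal M^W\mu_t\|>2\gamma)=o(\varepsilon)$. In particular $\|\mu_{t+W}-\mathcal M^W\mu_t\|\le3\gamma$ for small $\varepsilon$. Thus
$$P_t(\|Z_t-\mu_t\|>5\gamma)=o(\varepsilon)\qquad\text{for }t\ge t_1+W. \tag{A3}$$

*Step 3: the variance is $o(\varepsilon)$.* Repeat Step 1 for $t\ge t_1+W$. Let $E$ be the event that one of the $K^{W_0}$ blocks is farther than $5\gamma$ from $\mu_t$. By (A3) and (ii), $P(E)=o(\varepsilon)$. Outside $E$, (A1) gives $f\le5\gamma AK^{W_0}$. Applying (i) to $f\mathbf 1_{E^c}$ yields
$$s_{t+W_0}\le s_t/2+5\gamma AK^{W_0}C_{W_0}\sqrt\varepsilon+o(\sqrt\varepsilon).$$
Choose $\gamma$ and then $\varepsilon$ so that the last two terms total at most $\vartheta\sqrt\varepsilon/4$, and iterate. ∎

### 5. Contraction of profiles

**Lemma 4.** *For every sufficiently small $r$ there is $T\ge n$, with $\kappa_T\le r^2/512$, such that the following holds with probability tending to one. Every $q\in\Omega^N$ with $\operatorname{disp}q\le r$ satisfies $\operatorname{disp}B^Tq\le r/2$.*

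*Proof.* Take $\varepsilon=4r^2/a$ and $\vartheta=\sqrt a/8$ in Lemma 3, and then take $T$ large.

By compactness of $\Omega$, there is a finite partition $\Sigma$ of $S$, into cells of positive $\rho$-measure, with the following property. With $\pi_\sigma=\rho(\cdot|\sigma)$ and $\mu^\Sigma=\sum_\sigma\mu(\sigma)\pi_\sigma$, we have $AK^T\|\mu^\Sigma-\mu\|_1\le r/16$ for all $\mu\in\Omega$. Assume that the network satisfies (A2) and the conclusion of Lemma 2 for this $\Sigma$.

Given $q$, draw independently at each node a cell $\sigma_v$ from $q_v$. The relative entropy of this product law with respect to the product of the $\bar q$ is at most
$$\sum_v\|q_v-\bar q\|^2/a\le N\varepsilon/4 .$$
The inequality $R(E)\le(D(R\|R')+\log2)/\log(1/R'(E))$ and Lemma 2 show that $\sigma$ is bad with probability at most $3/8+o(1)$.

Let $\tilde q$ be the profile $(\pi_{\sigma_v})_v$. Lemma 1, applied at the tree-like nodes, gives $\mathbb E\|B^T\tilde q-B^Tq^\Sigma\|_N^2\le r^2/256$ for large $N$. So this distance exceeds $r/8$ with probability at most $1/4$.

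Some $\sigma$ therefore avoids both events. For it, Lemma 3 gives $\operatorname{disp}B^T\tilde q\le r/4$. Using (A1) to pass from $q^\Sigma$ to $q$, we obtain $\operatorname{disp}B^Tq\le r/4+r/8+r/16$. ∎

### 6. Proof of Theorem 1

Choose $r\le\delta/(K+3)$ and $T$ as in Lemma 4. The operator $B$ always refers to the original network.

Call $v$ *regular* if it is tree-like and no link of any $v_w$, $|w|\le2T+1$, has been redirected. By (A2) and the Cauchy–Schwarz inequality, the fraction of irregular nodes is at most $\sqrt{C_Tc}+o(1)$. We take $c$ so small that these nodes contribute negligibly, compared with $r^2$, to the bounded averages below.

Realize each update with an independent random variable. In each average over regular nodes below, a variable attached to node $u$ affects at most $D_u$ terms. By (A2) and McDiarmid's inequality, a fixed deviation from the conditional mean has probability at most $e^{-c'N}$.

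Define the profile $p(s)=B^T\delta_{x(s)}\in\Omega^N$, where $\delta_{x(s)}$ is the profile of point masses. Condition on $x(s)$, and let $1\le k\le T$. For regular $v$, the states $x_{v_w}(s+k)$, $|w|=T$, are independent with laws $(B^k\delta_{x(s)})_{v_w}$. Lemma 1 gives $\mathbb E\|p(s+k)_v-(B^kp(s))_v\|^2\le\kappa_T$. Except with exponentially small probability, therefore,
$$\|p(s+k)-B^kp(s)\|_N\le r/2. \tag{A4}$$
The same argument for the independent initial states gives
$$\|p(s)-\mathcal M^{T+s}\mu_0\|_N\le r/2\qquad(s<T). \tag{A5}$$
For small $c$, a union bound makes these estimates hold simultaneously for all $s\le e^{cN}$. By (A5), Lemma 4, and (A4) with $k=T$, induction gives $\operatorname{disp}p(s)\le r$ for all these $s$.

Set $\nu_t=\mathcal M^t\mu_0$ for $t<T$, and $\nu_t=\overline{p(t-T)}$ for $t\ge T$. By (1) and (A2), any profile $p$ with $\operatorname{disp}p\le r$ satisfies
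$$\|\overline{Bp}-\mathcal M\bar p\|_1\le\frac1N\sum_ud_u\|p_u-\bar p\|\le(K+1)r .$$
Together with (A5), and (A4) for $k=1$, this shows that $\nu_t$ is a $\delta$-orbit.

Finally, let $t\ge T$ and condition on $x(t-T)$. For regular $v$, the states of $v,v_1,\dots,v_K$ at time $t$ are independent, with laws given by $p(t-T)$. The average of the conditional means of $h$ is thus within $(K+2)r$ of $\int h\,d\nu_t^{\otimes(K+1)}$, apart from the irregular nodes. Those nodes and the fluctuations contribute at most $r$ more, except with exponentially small probability. For $t<T$ the same states are independent with law $\nu_t$. A last union bound proves the theorem. ∎

## Appendix B: Analytic results for the vectorial network model

### 1. Verification of (H)

Take $\rho$ uniform on the circle. For $\eta_1>0$, let $U_\parallel$ and $U_\perp$ be the components of $U$ along and across the direction $\phi$. The density of $\operatorname{Angle}[U+\eta_1e^{i\xi}]$ is
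$$f(\phi|U)=\frac1{2\pi}\sum_\pm\frac{\big(U_\parallel\pm\sqrt{\eta_1^2-U_\perp^2}\big)_+}{\sqrt{\eta_1^2-U_\perp^2}}\;\mathbf 1_{|U_\perp|<\eta_1}. \tag{B1}$$

*Compactness.* By Scheffé's lemma, (B1) is $L^1$-continuous in $U$. For $\eta_1=0<\eta_2$, the output laws are the rotations of one density, together with $\rho$. In both cases they form a compact set, whose closed convex hull is compact and contains every $Q_n(x)$.

*Lower bound.* The density (B1) is at least $1/2\pi$ within an angle $\eta_1$ of $U$. So, if either noise is present, there is $\omega>0$ with the following property. With a probability that is positive and independent of $U$, the output is $\operatorname{Angle}U$ plus an independent uniform variable on $[-\omega,\omega]$.

With positive probability this happens at all nodes of a tree of depth $n$. At each level, the joint law of these uniform variables dominates a constant times the law of $(\zeta_i'+\alpha)_i$, where $\alpha$ and the $\zeta_i'$ are independent and uniform on $[-\omega/2,\omega/2]$. By rotational symmetry, the common shifts $\alpha$ of the $n$ levels add to the angle at the root. Their sum modulo $2\pi$ has a density bounded below once $n\omega>2\pi$.

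*Upper bound.* This is immediate if $\eta_2>0$. Let $\eta_2=0<\eta_1$ and $K\ge3$. The substitution $|dU_\perp|=|U_\parallel|\,d\phi$ shows that (B1) is bounded in $L^{7/4}$, uniformly in $U$. If $\theta_j$ has such a density, Hölder's inequality bounds the density of $\sin(\theta_j-\phi)$ in $L^{5/4}$. By Young's inequality, the density of $Y=K^{-1}\sum_j\sin(\theta_j-\phi)$ is then bounded in $L^{5/2}$.

The density of $Q_2(x)$ at $\phi$ is at most $\frac2\pi\mathbb E|\eta_1^2-Y^2|^{-1/2}$. This is bounded, because $|\eta_1^2-y^2|^{-1/2}\in L^{5/3}[-1,1]$. Both density bounds persist at larger depths, so (H) holds.

By Theorem 1 with $h=e^{i\theta}$, it remains to prove Theorems 3 and 4 for $\delta$-orbits with $\delta$ arbitrarily small. We write $m=\int e^{i\theta}d\mu$, and use primes for quantities associated with $\mathcal M\mu$.

### 2. Proof of Theorem 3

With $M(u)=gF(|u|/\eta_1)\,u/|u|$, we have
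$$m'=\mathbb EM(U),\qquad\mathbb EU=m,\qquad\mathbb E|U-m|^2\le1/K .$$
Hence $m'-M(m)\to0$ as $K\to\infty$, uniformly when either $|m|$ or $\eta_1$ is bounded away from zero.

Let $y_*$ maximize $F(y)/y$, and put $\psi_1=s_2gy_*<1$. If $\eta_1\le s_2g$ and $|m|\ge\psi_1$, then $|M(m)|\ge gF(y_*)=(s_*/s_2)\psi_1$. For large $K$ and small $\delta$, the region $|m|\ge\psi_1$ therefore traps $\delta$-orbits. This proves (a) for any $\psi_0<\psi_1/2$.

Now let $\eta_1\ge s_1g$. By (B1), the output law is an $L^1$-valued function of $U$ with uniformly bounded first and second derivatives on $|U|\le s_1g/2$. The derivative of $M$ at the origin has norm $g/(2\eta_1)\le1/(2s_1)$. Choose $\psi_0<\min(\psi_1/2,\,s_1g/8)$ and $q<1$ so that the derivative of $M$ has norm at most $q$ on $|U|\le4\psi_0$.

Suppose $|m|\le2\psi_0$, and put $\Delta=\|\mu-\rho\|_1$. Since $\mathcal M\rho=\rho$,
$$\mathcal M\mu-\rho=\sum_{j=1}^KQ(\underbrace{\mu,\dots,\mu}_{j-1},\,\mu-\rho,\,\rho,\dots,\rho).$$
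In the $j$th term write $U=V+e^{i\theta_j}/K$. By Hoeffding's inequality, $|V|\le3\psi_0$ except with probability exponentially small in $K$. Expand to first order in $e^{i\theta_j}/K$ and integrate against $\mu-\rho$. The constant term vanishes, the linear term is the derivative applied to $m/K$, and the remainder is $O(\Delta/K^2)$. Summing over $j$,
$$|m'|\le q|m|+C\Delta/K,\qquad\Delta'\le C|m|+C\Delta/K,$$
with $C$ independent of $K$.

Since $\Delta\le2$, the region $|m|\le2\psi_0$ traps $\delta$-orbits for large $K$ and small $\delta$. Within it, $\mathcal M$ contracts $|m|+(1-q)\Delta/(2C)$ by the factor $(1+q)/2$. This proves (b) and (c).

If $\eta_1\ge s_3g$, then $|m'|\le(s_*/s_3)|m|+o(1)$ as $K\to\infty$. Every $\delta$-orbit then enters the trapping region in bounded time, which proves (d). ∎

### 3. Proof of Theorem 4

Put $z=\sqrt K|m|$. Inequality (3) gives $z'\ge\sqrt Kg\,(1-2/z)$. If $\sqrt Kg>9$, the region $z\ge4$ traps $\delta$-orbits, which proves (b) in that range. We shall see that $w_K/\sqrt K\to\sqrt\pi/2$, so (a) does not concern that range. From now on $\sqrt Kg\le9$, and constants do not depend on $K$.

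**Fourier representation.** Let $\hat\mu_l=\int e^{il\theta}d\mu$, let $\Phi$ be the angle of the sum of the inputs, and put $\Gamma_j=\mathbb Ee^{ij\Phi}$. Then
$$\hat\mu_j'=g_j\Gamma_j,\qquad g_j=\frac{\sin\pi j\eta_2}{\pi j\eta_2}.$$
Since $1-\eta_2\le g\le9/\sqrt K$ and $\eta_2|g_j|\le\min(1-\eta_2,\,1/\pi|j|)$, we have
$$\tau_0:=\|(g_j)_{j\ne0}\|_{\ell^{4/3}}=O(K^{-1/8}).$$
Write $b=(\hat\mu_l)_{|l|\ge2}$ and $\beta=\|b\|_{\ell^{4/3}}$. Every law in the image of $\mathcal M$ has $z\le9$ and $\beta\le\tau_0$.

As in Ref. [6], the identity $\int_0^\infty jJ_j(k)\,dk/k=1$ for $j\ge1$ gives, for $j\neq0$,
$$\Gamma_j=|j|\,i^{-|j|}\int_0^\infty\frac{dk}k\int_0^{2\pi}\frac{d\gamma}{2\pi}\,\varphi^Ke^{ij\gamma},\qquad\varphi=\sum_li^{|l|}J_{|l|}(k)\,\hat\mu_l\,e^{-il\gamma}. \tag{B2}$$

**Uniform bounds.** Regard $z_\pm=\sqrt K\hat\mu_{\pm1}$ and $b$ as independent complex variables, with $|z_\pm|\le20$ and $\beta\le\beta_0$ for a small constant $\beta_0$. We use $\sum_lJ_l^2=1$, $\sum_ll^2J_l^2=k^2/2$, and $|J_l(k)|\le\min\{(k/2)^l/l!,\,k^{-1/3}\}$ for $l\ge0$ [19]. They bound the $\ell^4$ norms of $(J_l)_{l\ge2}$ and $(lJ_l)_{l\ge2}$ by $C\min(k^2,k^{-1/6})$ and $Ck^2$, respectively. For large $K$, Hölder's inequality then gives
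$$|\partial_\gamma\varphi|\le C\Big(\frac k{\sqrt K}+k^2\Big),\qquad|\varphi|\le\begin{cases}1-k^2/6+20k/\sqrt K,&k\le1,\\ \min(0.9,\,Ck^{-1/6}),&k\ge1.\end{cases}$$
Integrate (B2) by parts in $\gamma$, and put $y=k\sqrt K$ for $k\le1$. This yields
$$\sup_j|\Gamma_j|\le C\int_0^\infty(1+y)e^{-y^2/12+20y}\,dy+CK\,0.9^K .$$
The $\Gamma_j$ are therefore holomorphic on this domain, and bounded uniformly in $j$ and $K$.

By rotational symmetry, $\Gamma_j$ vanishes at the origin and its linear part involves only $\hat\mu_j$. For the same reason, $\Gamma_1=z_+h_K(z_+z_-)$ at $b=0$, for some holomorphic $h_K$. Equation (B2) gives $h_K(0)=w_K/\sqrt K$. For probability laws with $z\le9$ and $\beta\le\beta_0/2$, Cauchy's estimates now give
$$|\Gamma_1-z_+h_K(z^2)|\le C\beta(z+\beta),\qquad\sup_{|j|\ge2}|\Gamma_j|\le C(z^2+\beta). \tag{B3}$$

Let $G$ be a standard complex Gaussian with $\mathbb E|G|^2=1$. The central limit theorem, applied at $b=0$, gives
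$$zh_K(z^2)\to\mathbb E\,\frac{z+G}{|z+G|}=\int_0^\infty J_1(kz)e^{-k^2/4}\frac{dk}k=\frac z{\sqrt\pi}\int_0^1\sqrt{\frac{1-u}u}\,e^{-z^2u}\,du .$$
By Vitali's theorem, all derivatives converge as well. In particular $h_K(0)\to\sqrt\pi/2$.

The limit has positive derivative, since that derivative equals $\mathbb E[(\operatorname{Im}G)^2/|z+G|^3]$. The last integral has negative derivative with respect to $z^2$. So, for large $K$, the function $H_K(z)=zh_K(z^2)/h_K(0)$ satisfies
$$H_K'\ge c_0>0,\qquad z(1-Cz^2)\le H_K(z)\le z(1-c_0z^2)\qquad(0\le z\le9). \tag{B4}$$

**The recursion.** For a $\delta$-orbit, let $z_t$ and $\beta_t$ refer to $\mathcal M\nu_{t-1}$, which is within $\delta$ of $\nu_t$. By (1) and (B3),
$$|z_{t+1}-\lambda H_K(z_t)|\le C\lambda\beta_t(z_t+\beta_t)+\delta',\qquad\beta_{t+1}\le\tau(z_t^2+\beta_t)+\delta'. \tag{B5}$$
Here $\delta'=9K\delta$, and $\tau=C\tau_0\ge\tau_0$ tends to zero as $K\to\infty$.

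**Upper bound.** The suprema of $z_t$ and $\beta_t$ over all $\delta$-orbits are nonincreasing in $t$. Let $\bar z$ and $\bar\beta$ be their limits. By (B5), $\bar\beta\le2\tau\bar z^2+2\delta'$. For large $K$, (B4) and (B5) then give
$$\bar z\le\lambda\bar z\,(1-c_0\bar z^2/2)+C\delta' .$$
Hence $\limsup_{\delta\to0}\bar z^2\le2(\lambda-1)_+/c_0$, which proves (a).

**Lower bound.** Let $\lambda>1$, and note that $\lambda<9$. When $\beta_t\le\sqrt\tau z_t^2$, (B5) gives
$$z_{t+1}\ge\lambda\big[H_K(z_t)-C\sqrt\tau z_t^3\big]-\delta' .$$
For large $K$, the bracket has derivative at least $c_0/2$. It is also at least $z_t(1-C'z_t^2)$, for some $C'\ge1$. Put $z_*^2=(\lambda-1)/(18C')<1$, so that $\lambda(1-C'z_*^2)>1$.

Suppose that $z_t\ge z_*$ and $\beta_t\le\sqrt\tau z_t^2$. For small $\delta$ we obtain $z_{t+1}\ge\max(z_*,\,c_0z_t/4)$. For large $K$ and small $\delta$ we also obtain
$$\beta_{t+1}\le2\tau z_t^2+\delta'\le\sqrt\tau\,z_{t+1}^2 .$$
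These two conditions thus persist for all times. The ordered start satisfies them at $t=1$, because $z_1=\lambda/h_K(0)>1$ and $\beta_1\le\tau_0$. This proves (b). ∎
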